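\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\title[The Hopf algebra of packed square matrices]
{The Hopf algebra of packed square matrices: \\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Main}{Main Theorem}

\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\PM}{\mathbf{PM}_k}
\newcommand{\ASM}{\mathbf{ASM}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Over}{\mathbin{\diagup}}
\newcommand{\Under}{\mathbin{\diagdown}}
\newcommand{\DB}{\bar\Delta}
\newcommand{\Mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

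\begin{document}

\begin{abstract}
    Cheballah, Giraudo, and Maurice stated that the square matrices with
    entries in $\{0, \dots, k\}$ and no null row or column span a free,
    self-dual, bidendriform Hopf algebra. As printed, this is false: their
    coproduct is not an algebra morphism, and the first failure occurs in
    size~$6$. We remove some terms from the coproduct, leave the space, the
    bigrading, and the product untouched, and give a short self-contained
    proof of all the announced properties. Their freeness theorem and their
    theorem on alternating sign matrices are obtained exactly as stated.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Permutations can be shuffled and they can be cut. These operations define
the Hopf algebra $\mathbf{FQSym}$ of Malvenuto and
Reutenauer~\cite{MR95,DHT02}, and they are compatible for a simple reason:
cutting a shuffle of two words amounts to cutting each word and shuffling
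the pieces. The same mechanism is at work for colored
permutations~\cite{NT10} and uniform block permutations~\cite{AO08}, and it
has been axiomatized by Fl{\o}ystad~\cite{Flo23}. Hopf algebras on
rectangular matrices, with other operations than those considered here, are
studied in~\cite{DHT02,FMP25}.
\smallskip

Cheballah, Giraudo, and Maurice~\cite{CGM15} (see also~\cite{Gir17})
proposed to apply this mechanism to the space $\PM$ spanned by the
\emph{$k$-packed square matrices}. Their product shuffles columns, and their
coproduct, which we denote by $\Delta_0$, cuts a matrix into two parts that
are square once their null rows are erased. Their main result (Theorems~1.3,
2.4, 2.9 and Proposition~2.5 of~\cite{CGM15}) asserts that $\PM$ is a
bigraded Hopf algebra which is free, self-dual, and bidendriform. They deduce
the same properties for a subalgebra $\ASM$ on alternating sign matrices
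(Theorem~4.1 of~\cite{CGM15}).
\smallskip

This result cannot be proved in its printed form, because \emph{$\Delta_0$
is not an algebra morphism}. A part of one factor which is too wide and a
part of the other which is too tall can be shuffled into a square. We know
of no earlier mention of this defect. The purpose of this paper is to prove
the following statement, in which only the coproduct has changed.

\begin{Main}
    Let $k \geq 1$ and let $\PM$ have the bigrading and the product
    of~\cite{CGM15}. There is a coproduct $\Delta$, obtained by deleting
    terms from $\Delta_0$, with the following properties.
    \begin{enumerate}
        \item $\PM$ is a bigraded connected Hopf algebra with
        finite-dimensional components.
        \item $\PM$ is freely generated by the elements $\EE_M$ with $M$
        connected, and also by the elements $\HH_M$ with $M$ anti-connected.
        It is cofree and self-dual.
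        \item $\PM$ is a bidendriform bialgebra, for the half-products
        of~\cite{CGM15}.
        \item $\Delta = \Delta_0$ in sizes at most $5$ and on $\ASM$. The
        latter is a free, cofree, and bidendriform Hopf subalgebra, and it
        is self-dual through transposition.
    \end{enumerate}
\end{Main}

One feature of~\cite{CGM15} is lost. On the whole of $\PM$, self-duality is
no longer given by transposition, and we show that no choice of coproduct
can restore this. Our isomorphism with the dual is built by induction.
\smallskip

The proof is short because everything about $\Delta$ follows from one lemma
on a partition of a matrix into \emph{blocks}. A single bijection then gives
the bialgebra axiom and the four bidendriform compatibilities, which are not
written out in~\cite{CGM15}. A single order gives the freeness of $\PM$ and
of its dual. This order, the multiplicative bases, and the rules for
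splitting the operations are those of~\cite{CGM15}. Foissy proved that free
and cofree Hopf algebras are self-dual~\cite{Foi12}. We follow his
degree-by-degree construction, but a maximal rank argument replaces his
orthogonal decompositions and reduces the proof to half a page. No result
of~\cite{CGM15,Foi12} is assumed, nor is the rigidity theorem
of~\cite{Foi07}, which is invoked in~\cite{CGM15} for $\ASM$.
\smallskip

Section~\ref{sec:packed} contains the counterexample, the definition of the
blocks, and the Hopf algebra structure. Freeness, self-duality, and the
bidendriform structure are established in Section~\ref{sec:algebraic}.
Section~\ref{sec:related} describes subalgebras on which the original
formulas need no change, and Section~\ref{sec:asm} shows that $\ASM$ is one
of them.

\section{Packed matrices} \label{sec:packed}

\subsection{Definitions}
We fix $k \geq 1$ and a ground field of characteristic zero. A \emph{packed
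matrix} is a square matrix with entries in $\{0, \dots, k\}$ having no null
row and no null column. Its \emph{bidegree} is $(n, \ell)$, where $n$ is its
size and $\ell$ is its number of nonzero entries. The space $\PM$ has a basis
$(\FF_M)$ indexed by the packed matrices, and $1 := \FF_\emptyset$ corresponds
to the matrix of size~$0$.
\medskip

For packed matrices $A$ and $B$, let
\begin{equation}
    A \Over B := \begin{bmatrix} A & 0 \\ 0 & B \end{bmatrix},
    \qquad
    A \Under B := \begin{bmatrix} 0 & A \\ B & 0 \end{bmatrix}.
\end{equation}
Let $\Sh(A, B)$ be the set of matrices obtained from $A \Over B$ by shuffling
the columns coming from $A$ with those coming from $B$. Different shuffles
give different matrices. The product of $\PM$ is
\begin{equation}
    \FF_A \cdot \FF_B := \sum_{M \in \Sh(A, B)} \FF_M.
\end{equation}
It is associative, since both bracketings of $\FF_A \cdot \FF_B \cdot \FF_C$
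are the sum over the shuffles of the three groups of columns of
$A \Over B \Over C$.
\medskip

A row of $M$ \emph{meets} a set $X$ of columns if it has a nonzero entry in
one of them. We write $M_X$ for the submatrix formed by the columns in $X$
and the rows meeting $X$. A \emph{cut} of $M$ is a pair $(L, R)$, where $L$
is an initial interval of columns and $R$ is its complement; either may be
empty. The cut is \emph{square} if $M_L$ and $M_R$ are square. Square cuts
are the column decompositions of~\cite{CGM15}, and the coproduct defined
there is
\begin{equation}
    \Delta_0(\FF_M) := \sum_{(L, R) \text{ square}}
    \FF_{M_L} \otimes \FF_{M_R}.
\end{equation}

Consider the bipartite graph on the rows and the columns of $M$ whose edges
are the nonzero entries. We call its connected components the
\emph{components} of $M$. The \emph{excess} of a union of components is its
number of columns minus its number of rows. Thus $M$ itself has excess zero.

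\begin{Lemma} \label{lem:square}
    Let $M$, $A$, and $B$ be packed matrices.
    \begin{enumerate}
        \item[(i)] A cut $(L, R)$ of $M$ is square if and only if $L$ is the
        set of columns of a union of components of excess zero in total.
        \item[(ii)] $M$ has a square cut with $M_L = A$ and $M_R = B$ if and
        only if $M^T \in \Sh(A^T, B^T)$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    If the cut is square, the numbers of rows meeting $L$ and meeting $R$
    add up to the size of $M$. Each row meets at least one of the two, so no
    row meets both. Hence $L$ comes from a union of components, whose excess
    is zero since $M_L$ is square. The converse is immediate. By~(i), the
    first condition of~(ii) means that $M$ is obtained from $A \Over B$ by
    shuffling the rows of $A$ with those of $B$. Transposing gives~(ii).
\end{proof}

\subsection{A counterexample}

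\begin{Proposition} \label{prop:counter}
    For every $k \geq 1$, the map $\Delta_0$ is not an algebra morphism.
\end{Proposition}
\begin{proof}
    Let
    \begin{equation} \label{eq:counter}
        A := \Mat{1&1&0 \\ 0&0&1 \\ 0&0&1}, \qquad
        B := \Mat{1&0&0 \\ 1&0&0 \\ 0&1&1}, \qquad
        M := \Mat{1&0&1&0&0&0 \\ 0&0&0&0&1&0 \\ 0&0&0&0&1&0 \\
                  0&1&0&0&0&0 \\ 0&1&0&0&0&0 \\ 0&0&0&1&0&1}.
    \end{equation}
    Each of $A$ and $B$ has two components, of excesses $1$ and $-1$, and so
    has no nontrivial square cut. Therefore
    \begin{equation} \label{eq:expected}
        \Delta_0(\FF_A) \cdot \Delta_0(\FF_B) =
        \FF_A \FF_B \otimes 1 + \FF_A \otimes \FF_B
        + \FF_B \otimes \FF_A + 1 \otimes \FF_A \FF_B.
    \end{equation}
    The matrix $M$ belongs to $\Sh(A, B)$: its odd columns come from $A$ and
    its even columns from $B$. Its cut after the third column is square, and
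    gives the term
    \begin{equation}
        \FF_{\Mat{1&0&1 \\ 0&1&0 \\ 0&1&0}} \otimes
        \FF_{\Mat{0&1&0 \\ 0&1&0 \\ 1&0&1}}.
    \end{equation}
    This term has a positive coefficient in $\Delta_0(\FF_A \cdot \FF_B)$
    and does not occur in~\eqref{eq:expected}.
\end{proof}

The proof of Theorem~1.3 of~\cite{CGM15} takes for granted that a square cut
of a shuffle induces square cuts of both factors. This is the step that
fails. Theorem~2.9 of~\cite{CGM15} fails with it, since a bidendriform
bialgebra is in particular a bialgebra.

\subsection{Blocks}
Let $M$ be a packed matrix. List its components of nonzero excess in the
order of their top rows, and break this list at every place where the running
sum of the excesses returns to zero. Call the resulting sublists \emph{runs}.
A \emph{block} of $M$ is either a component of excess zero or the union of
the components of a run. The blocks partition the rows and the columns, and
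each has excess zero. A set of columns is \emph{closed} if it is the set of
columns of a union of blocks.
\medskip

For instance, the matrix $M$ of~\eqref{eq:counter} has the list of excesses
$1, -1, -1, 1$. It has two blocks, which are the copies of $A$ and $B$. The
faulty cut splits both of them.

\begin{Lemma} \label{lem:blocks}
    Let $M$, $A$, and $B$ be packed matrices.
    \begin{enumerate}
        \item[(i)] If $X$ is closed, then $M_X$ is packed, and its blocks
        are the blocks of $M$ whose columns lie in $X$.
        \item[(ii)] If $M \in \Sh(A, B)$, the blocks of $M$ are those of $A$
        together with those of $B$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    A run has sum zero and no proper nonempty prefix of sum zero. Hence any
    concatenation of runs is broken back into these same runs. In~(i), $M_X$
    is square because blocks have excess zero, and its list is that of $M$
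    with some whole runs removed. In~(ii), the components of $M$ are those
    of $A$ and $B$, and all rows of $A$ lie above all rows of $B$. So the
    list of $M$ is the list of $A$ followed by the list of $B$.
\end{proof}

\subsection{Hopf algebra structure}
Say that a cut $(L, R)$ is \emph{closed} if $L$, and hence $R$, is closed.
Closed cuts are square. We define
\begin{equation}
    \Delta(\FF_M) := \sum_{(L, R) \text{ closed}}
    \FF_{M_L} \otimes \FF_{M_R}.
\end{equation}

\begin{Theorem} \label{thm:hopf}
    With the product $\cdot$ and the coproduct $\Delta$, the space $\PM$ is
    a bigraded connected Hopf algebra with finite-dimensional components.
\end{Theorem}
\begin{proof}
    Shuffles and closed cuts neither create nor destroy rows, columns, or
    nonzero entries, so both operations respect the bidegree. There are
    finitely many packed matrices of each size, and only one of size zero.
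    The counit is the coefficient of $\FF_\emptyset$. By
    Lemma~\ref{lem:blocks}(i), both $(\Delta \otimes I)\Delta(\FF_M)$ and
    $(I \otimes \Delta)\Delta(\FF_M)$ are the sum over the divisions of the
    columns of $M$ into three consecutive closed intervals.
    \smallskip

    A cut $(L, R)$ of a matrix $M \in \Sh(A, B)$ induces cuts $(L_A, R_A)$
    of $A$ and $(L_B, R_B)$ of $B$. By Lemma~\ref{lem:blocks}(ii), it is
    closed if and only if both induced cuts are closed. Moreover, a shuffle
    with a cut is the same thing as two cuts, a shuffle of the left parts,
    and a shuffle of the right parts. We thus have a bijection
    \begin{equation} \label{eq:bijection}
        \left\{\begin{array}{c}
            M \in \Sh(A, B), \\ (L, R) \text{ closed}
        \end{array}\right\}
        \longleftrightarrow
        \left\{\begin{array}{c}
            (L_A, R_A) \text{ and } (L_B, R_B) \text{ closed}, \\
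            M_L \in \Sh(A_{L_A}, B_{L_B}), \;
            M_R \in \Sh(A_{R_A}, B_{R_B})
        \end{array}\right\}.
    \end{equation}
    Summing $\FF_{M_L} \otimes \FF_{M_R}$ on both sides gives
    $\Delta(\FF_A \cdot \FF_B) = \Delta(\FF_A) \cdot \Delta(\FF_B)$. Finally,
    a graded connected bialgebra has an antipode.
\end{proof}

Since $n \leq \ell \leq n^2$, the components remain finite-dimensional when
only one of the two gradings is kept. Since blocks do not depend on $k$, the
inclusion of $\PM$ into $\mathbf{PM}_{k+1}$ is a Hopf morphism.
\medskip

Call a packed matrix \emph{balanced} if all its components have excess zero.

\begin{Proposition} \label{prop:agree}
    If $M$ is balanced or has size at most $5$, then
    $\Delta(\FF_M) = \Delta_0(\FF_M)$.
\end{Proposition}
\begin{proof}
    A component of nonzero excess has at least three vertices. So in both
    cases $M$ has at most three such components. No proper nonempty subset
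    of them has excess zero, since this subset or its complement is a single
    component. By Lemma~\ref{lem:square}(i), a square cut leaves them all on
    the same side, and is therefore closed.
\end{proof}

In particular, the counterexample~\eqref{eq:counter} has the least possible
size.

\section{Algebraic properties} \label{sec:algebraic}

\subsection{Multiplicative bases and freeness}
Write $M \to N$ if $N$ is obtained from $M$ by exchanging two adjacent
columns such that all nonzero entries of the left one lie strictly above all
nonzero entries of the right one. If $t_j$ is the index of the top nonzero
entry of column $j$, such a move decreases $\sum_j j\,t_j$. Hence the moves
generate a partial order $\leq$, and by triangularity the elements
\begin{equation}
    \EE_M := \sum_{M \leq N} \FF_N, \qquad
    \HH_M := \sum_{N \leq M} \FF_N
\end{equation}
form two bases of $\PM$. A nonempty packed matrix is \emph{connected} (resp.
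\emph{anti-connected}) if it is not of the form $A \Over B$ (resp.
$A \Under B$) with $A$ and $B$ nonempty and packed. This term
of~\cite{CGM15} does not refer to the graph of the matrix. Splitting $M$ at
all possible places of its diagonal gives its unique factorization
$M = M_1 \Over \cdots \Over M_r$ into connected matrices.

\begin{Theorem} \label{thm:free}
    We have $\EE_A \cdot \EE_B = \EE_{A \Over B}$ and
    $\HH_A \cdot \HH_B = \HH_{A \Under B}$. The algebra $\PM$ is freely
    generated by the $\EE_M$ with $M$ connected, and also by the $\HH_M$
    with $M$ anti-connected.
\end{Theorem}
\begin{proof}
    The product $\EE_A \cdot \EE_B$ is the sum of the $\FF_N$ over the
    disjoint union $U$ of the sets $\Sh(A', B')$ with $A \leq A'$ and
    $B \leq B'$. The set $U$ is stable under moves: a move between columns
    of different factors only changes the shuffle, and any other move is a
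    move in one factor. Every element of $U$ is reached from $A \Over B$, by
    going first to $A' \Over B'$ and then moving columns of $B'$ to the left.
    So $U = \{N : A \Over B \leq N\}$, which is the first formula. Freeness
    follows by unique factorization.
    \smallskip

    Reversing the order of the columns is an algebra automorphism. It
    reverses $\leq$ and exchanges $\Over$ and $\Under$, so it turns the
    statements on $\EE$ into the statements on $\HH$.
\end{proof}

\subsection{Self-duality}
Let $\PM^\star$ be the bigraded dual of $\PM$, with dual basis
$(\FF^\star_M)$.

\begin{Proposition} \label{prop:cofree}
    The algebra $\PM^\star$ is freely generated by the $\FF^\star_M$ with
    $M$ connected. In other words, $\PM$ is cofree.
\end{Proposition}
\begin{proof}
    Let $M = M_1 \Over \cdots \Over M_r$ with connected factors. The product
    $\WW^M := \FF^\star_{M_1} \cdots \FF^\star_{M_r}$ is the sum of the
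    $\FF^\star_N$ such that the columns of $N$ divide into consecutive closed
    intervals with restrictions $M_1, \dots, M_r$. The matrix $N = M$ occurs,
    by Lemma~\ref{lem:blocks}(ii). For any $N$ that occurs,
    Lemma~\ref{lem:square}(ii) shows that $N^T$ is a shuffle of the $r$
    groups of columns of $M^T = M_1^T \Over \cdots \Over M_r^T$, so that
    $M^T \leq N^T$. By triangularity, the $\WW^M$ form a basis.
\end{proof}

The next theorem is, apart from the bigrading, a case of the result
of~\cite{Foi12}. We prove it directly.

\begin{Theorem} \label{thm:selfdual}
    The bigraded Hopf algebras $\PM$ and $\PM^\star$ are isomorphic.
\end{Theorem}
\begin{proof}
    Put $H := \PM$ and $K := \PM^\star$. For $G \in \{H, K\}$, let $G^+$ be
    the augmentation ideal, let $\DB(x) := \Delta(x) - x \otimes 1 -
    1 \otimes x$ for $x \in G^+$, and set
    \begin{equation}
        D(G) := G^+ \cdot G^+, \qquad
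        Z(G) := \ker(\DB \otimes I - I \otimes \DB)
        \subseteq G^+ \otimes G^+.
    \end{equation}
    Theorem~\ref{thm:free} and Proposition~\ref{prop:cofree} have two
    consequences.
    \begin{enumerate}
        \item[(a)] $D(H)$ and $D(K)$ have the same dimension in each
        bidegree. Indeed, both have a basis indexed by the nonempty packed
        matrices which are not connected.
        \item[(b)] $Z(G) = \DB(G^+)$. Indeed, $G^\star$ is free, so the
        kernel of the product of its augmentation ideal is spanned by the
        differences $xy \otimes z - x \otimes yz$ between two factorizations
        of a word in the generators. The orthogonal of this kernel is
        $\DB(G^+)$, and the orthogonal of these differences is $Z(G)$.
    \end{enumerate}

    We define a bigraded algebra morphism $\phi : H \to K$ by choosing its
    values on the free generators, by induction on the size. Suppose that
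    $\phi$ is defined on the generators of size less than $n$, and that in
    sizes less than $n$ it is bijective and commutes with $\Delta$. Fix a
    bidegree $d = (n, \ell)$. The map $\phi$ is already defined on $D(H)_d$,
    where it commutes with $\Delta$ by multiplicativity. It maps $D(H)_d$
    onto $D(K)_d$, hence injectively by~(a). Also, $\phi \otimes \phi$ maps
    $Z(H)_d$ bijectively onto $Z(K)_d$. By~(b), we can therefore extend
    $\phi$ from $D(H)_d$ to a linear map $f : H_d \to K_d$ such that
    \begin{equation} \label{eq:lift}
        \DB f = (\phi \otimes \phi) \DB,
    \end{equation}
    and every such $f$ satisfies $\DB f(H_d) = \DB(K_d)$. Thus $K_d$ is
    spanned by $f(H_d)$ and by primitive elements.
    \smallskip

    Choose $f$ of maximal rank, and suppose that it is not bijective. As
    $\dim H_d = \dim K_d$, there are a nonzero $x \in \ker f$ and a primitive
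    $p \in K_d \setminus f(H_d)$. Since $x \notin D(H)_d$, some linear form
    $\lambda$ vanishes on $D(H)_d$ and satisfies $\lambda(x) = 1$. Then
    $y \mapsto f(y) + \lambda(y) p$ is another extension
    satisfying~\eqref{eq:lift}. Its image contains $p$, and hence also
    $f(H_d)$, which contradicts maximality. So $f$ is bijective. Taking
    $\phi := f$ on the generators of bidegree $d$ completes the induction.
\end{proof}

Transposition cannot serve as this isomorphism. For the symmetric pairing
$\langle \FF_M, \FF_N \rangle := \delta_{M, N^T}$,
Lemma~\ref{lem:square}(ii) reads
\begin{equation} \label{eq:adjoint}
    \langle x \cdot y, z \rangle = \langle x \otimes y, \Delta_0(z) \rangle.
\end{equation}
So $\Delta_0$ is the only coproduct for which
$\FF_M \mapsto \FF^\star_{M^T}$ is an algebra morphism from $\PM$ to its
dual, and Proposition~\ref{prop:counter} rules it out.

\subsection{Bidendriform bialgebra structure}
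For nonempty $A$ and $B$, let $\FF_A \prec \FF_B$ (resp.
$\FF_A \succ \FF_B$) be the part of $\FF_A \cdot \FF_B$ in which the last
column comes from $A$ (resp. $B$). For nonempty $M$, let
$\Delta_\prec(\FF_M)$ (resp. $\Delta_\succ(\FF_M)$) be the part of
$\DB(\FF_M)$ in which the last row of $M$ meets $L$ (resp. $R$). On $\PM^+$,
we have $\cdot = {\prec} + {\succ}$ and $\DB = \Delta_\prec + \Delta_\succ$.
\medskip

The axioms of a \emph{bidendriform bialgebra}~\cite{Foi07} consist of the
six relations
\begin{subequations}
\begin{align}
    (x \prec y) \prec z &= x \prec (y \cdot z), &
    (\Delta_\prec \otimes I)\Delta_\prec &= (I \otimes \DB)\Delta_\prec,
    \label{eq:d1} \\
    (x \succ y) \prec z &= x \succ (y \prec z), &
    (\Delta_\succ \otimes I)\Delta_\prec
    &= (I \otimes \Delta_\prec)\Delta_\succ, \label{eq:d2} \\
    (x \cdot y) \succ z &= x \succ (y \succ z), &
    (\DB \otimes I)\Delta_\succ &= (I \otimes \Delta_\succ)\Delta_\succ,
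    \label{eq:d3}
\end{align}
\end{subequations}
and of four compatibilities, which we gather in one formula. For
$x, y \in \PM^+$, put $x \prec 1 = 1 \succ x := x$ and
$1 \prec x = x \succ 1 := 0$, and
\begin{equation}
    \hat\Delta_\prec(y) := \Delta_\prec(y) + y \otimes 1, \qquad
    \hat\Delta_\succ(y) := \Delta_\succ(y) + 1 \otimes y.
\end{equation}
For $\alpha, \beta \in \{\prec, \succ\}$, write
$\Delta(x) = \sum x_1 \otimes x_2$ and
$\hat\Delta_\alpha(y) = \sum y_1 \otimes y_2$ with homogeneous factors. The
compatibilities are
\begin{equation} \label{eq:compat}
    \Delta_\alpha(x \mathbin{\beta} y) =
    \sum (x_1 \cdot y_1) \otimes (x_2 \mathbin{\beta} y_2),
\end{equation}
where we omit the terms in which $x_1$ and $y_1$, or $x_2$ and $y_2$, both
have size zero. For instance, with the notation
$\DB(x) = x' \otimes x''$ and $\Delta_\prec(y) = y'_\prec \otimes y''_\prec$
of~\cite{Foi07}, the case where $\alpha$ and $\beta$ are both $\prec$ reads
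\begin{equation}
    \Delta_\prec(x \prec y) =
    x' y'_\prec \otimes (x'' \prec y''_\prec) + x' y \otimes x''
    + y'_\prec \otimes (x \prec y''_\prec) + y \otimes x.
\end{equation}

\begin{Theorem} \label{thm:bidend}
    The operations $\prec$, $\succ$, $\Delta_\prec$, and $\Delta_\succ$ make
    $\PM$ a bidendriform bialgebra.
\end{Theorem}
\begin{proof}
    Sort the shuffles of three nonempty matrices according to whether the
    last column comes from the first, the second, or the third. This gives
    the left-hand relations of~\eqref{eq:d1}, \eqref{eq:d2},
    and~\eqref{eq:d3}. Sort the divisions of the columns of a matrix into
    three consecutive nonempty closed intervals according to which one the
    last row meets. This gives the right-hand relations.
    \smallskip

    For~\eqref{eq:compat}, take $x = \FF_A$ and $y = \FF_B$, and
    restrict~\eqref{eq:bijection} to the cuts with $L$ and $R$ nonempty. The
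    last row of $M$ comes from the last row of $B$. So prescribing the side
    of $(L, R)$ that it meets amounts to selecting the terms of
    $\hat\Delta_\alpha(\FF_B)$. The last column of $M$ comes from the last
    column of $M_R$. So prescribing its origin amounts to applying $\beta$
    to the right parts. Hence~\eqref{eq:bijection} matches the terms of the
    two sides of~\eqref{eq:compat}.
\end{proof}

\section{Related Hopf algebras} \label{sec:related}

\subsection{Stable sets of matrices}
Call a set $\mathcal{S}$ of balanced packed matrices \emph{stable} if it
contains $\emptyset$ and is preserved by the following operations:
\begin{enumerate}
    \item[(S1)] taking an element of $\Sh(A, B)$;
    \item[(S2)] restricting to a union of components;
    \item[(S3)] exchanging two adjacent columns that no row meets both of;
    \item[(S4)] transposing.
\end{enumerate}

\begin{Proposition} \label{prop:stable}
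    If $\mathcal{S}$ is stable, its span $V$ is a bidendriform Hopf
    subalgebra of $\PM$ on which $\Delta = \Delta_0$. It is freely generated
    by the $\EE_M$ (resp. $\HH_M$) with $M \in \mathcal{S}$ connected (resp.
    anti-connected). It is cofree, and $\FF_M \mapsto \FF^\star_{M^T}$ is a
    Hopf isomorphism from $V$ to $V^\star$.
\end{Proposition}
\begin{proof}
    By (S1) and (S2), $V$ is preserved by the product, the coproduct, and
    their halves. Proposition~\ref{prop:agree} gives $\Delta = \Delta_0$
    on $V$. By (S3), the $\EE_M$ with $M \in \mathcal{S}$ form a basis of
    $V$, and so do the $\HH_M$. By (S1) and (S2), $A \Over B$ (resp.
    $A \Under B$) lies in $\mathcal{S}$ if and only if $A$ and $B$ do. So
    freeness follows from Theorem~\ref{thm:free}. By (S4), the symmetric
    pairing of~\eqref{eq:adjoint} is nondegenerate on $V$, and
    \eqref{eq:adjoint} says that it is a Hopf pairing there. Hence $V^\star$
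    is isomorphic to $V$, and in particular free.
\end{proof}

\subsection{Links with known algebras}
The set of all balanced matrices is stable. So are the set of $k$-colored
permutation matrices and the set of packed matrices whose components are
squares filled with ones, which encode uniform block permutations. The
embeddings of Propositions~3.1 and~3.2 of~\cite{CGM15} take their values in
the spans of the last two sets. They are therefore unaffected by the change
of coproduct.

\section{Alternating sign matrices} \label{sec:asm}

An \emph{alternating sign matrix} is a square matrix over $\{0, 1, -1\}$ in
which the nonzero entries of every row and every column read
$1, -1, \dots, -1, 1$. It is determined by the $1$-packed matrix of its
absolute values. Let $\ASM$ be the subspace of $\mathbf{PM}_1$ spanned by
these packed matrices.

\begin{Theorem} \label{thm:asm}
    With the product and the coproduct $\Delta_0$ of~\cite{CGM15}, $\ASM$ is
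    a bigraded Hopf algebra which is free, cofree, self-dual through
    transposition, and bidendriform.
\end{Theorem}
\begin{proof}
    Every row and every column of an alternating sign matrix has sum $1$.
    The sum of the entries of a component is thus equal both to its number
    of rows and to its number of columns, so the matrix is balanced. After
    any of the operations (S1)--(S4), performed on the signed matrices, each
    row or column has the same sequence of nonzero entries as some row or
    column had before. The set is therefore stable, and
    Proposition~\ref{prop:stable} applies.
\end{proof}

Theorems~\ref{thm:hopf}, \ref{thm:free}, \ref{thm:selfdual},
\ref{thm:bidend}, and~\ref{thm:asm}, with Propositions~\ref{prop:agree}
and~\ref{prop:cofree}, prove the Main Theorem.

\end{document}
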